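# Quadratic twists of generalized Bernoulli numbers modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime, and let $\psi$ be a Dirichlet character of order prime to $p$ which is not a quadratic twist of a power of the Teichmüller character. We prove that the $\psi\chi$-component of the $p$-class group vanishes for $\gg\sqrt X/\log X$ quadratic characters $\chi$ of conductor at most $X$, with any prescribed behaviour at finitely many places. No initial example is assumed. We deduce results on Kubota–Leopoldt $p$-adic $L$-functions and on Selmer groups of elliptic curves with a rational $p$-isogeny.

## 1 Introduction

Throughout, $p$ is an odd prime, and $\overline{\mathbf Q}$ is regarded as a subfield of both $\mathbf C$ and $\overline{\mathbf Q}_p$. We write $G_v\subset G_{\mathbf Q}$ for a decomposition group at a place $v$, and $I_\ell\subset G_\ell$ for the inertia group at a prime $\ell$. Dirichlet characters are primitive, and are identified with characters of $G_{\mathbf Q}$ by means of arithmetic Frobenius elements. The conductor of $\xi$ is $f_\xi$, the field it cuts out is $K_\xi$, and $\omega$ is the Teichmüller character. A quadratic character is one with values in $\{\pm1\}$. If $\xi$ has order prime to $p$, then $A(\xi)$ is the $\xi$-eigenspace of $\mathrm{Cl}(K_\xi)\otimes\mathbf Z_p[\xi]$.

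Developing Ribet's method of Eisenstein congruences, Mazur and Wiles determined the size of $A(\xi)$.

**Theorem 1.1** (Mazur–Wiles [MW]). *If $\xi\ne\omega$ is odd and of order prime to $p$, then $A(\xi)$ has length $\mathrm{ord}_pB_{1,\xi^{-1}}$.*

This does not say whether $A(\xi)$ ever vanishes as $\xi$ runs over the quadratic twists of a given character $\psi$. For $\psi=1$ that is the indivisibility problem for class numbers of quadratic fields. Hartung [Ha] found infinitely many imaginary quadratic fields of class number prime to $p$. Kohnen–Ono [KO] obtained the lower bound $\gg\sqrt X/\log X$, and Ono [On] studied real quadratic fields. Local conditions, subject to restrictions, were imposed by Wiles [Wi], Beckwith [Be] and Beckwith–Raum–Richter [BRR]. See [Ho] for CM extensions of totally real fields.

For general $\psi$, the Bernoulli numbers in question are Fourier coefficients of an Eisenstein series of weight $3/2$. The methods of Ono–Skinner [OS], Bruinier [Br] and [KO] produce many coefficients prime to $p$ once one such coefficient is known. They therefore leave out a finite set of primes, depending on $\psi$ and on the local conditions. The need for a first example also appears in recent work of Lecouturier–Maire [LM] on ray class groups. Our aim is to supply the first example.

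Let $S$ be a finite set of primes, and choose a character $\kappa_v:G_v\to\{\pm1\}$ for each $v\in S\cup\{\infty\}$. We call
$$\Sigma=\{\chi\text{ quadratic}\ :\ \chi|_{G_v}=\kappa_v\text{ for all }v\in S\cup\{\infty\}\}$$
a *family*. Every family is infinite. We say that a property holds for *many* $\chi\in\Sigma$ if it holds for $\gg\sqrt X/\log X$ characters $\chi\in\Sigma$ with $f_\chi\le X$, as $X\to\infty$.

**Theorem 1.2.** *Let $\psi$ be a Dirichlet character of order prime to $p$ which satisfies*

> (G) *$\psi^2$ is not a power of $\omega$.*

*Let $\Sigma$ be any family. Then $A(\psi\chi)=0$ for many $\chi\in\Sigma$. In particular, if the characters $\psi\chi$ are odd, then $B_{1,\psi^{-1}\chi}$ is a $p$-adic unit for many $\chi\in\Sigma$.*

The proof is completed in Section 3.4. The first consequence concerns the Kubota–Leopoldt $p$-adic $L$-function.

**Corollary 1.3.** *Let $\theta$ have order prime to $p$ and satisfy* (G). *Let $\Sigma$ be a family with $p\in S$, on which $\theta\chi$ is even and $\theta\chi|_{G_p}\neq\omega|_{G_p}$. Then for many $\chi\in\Sigma$ the Iwasawa power series of $L_p(s,\theta\chi)$ is a unit. For these $\chi$, all the values $L(1-k,\theta\chi\omega^{-k})$, $k\ge1$, are $p$-adic units.*

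The second concerns a question going back to Kolyvagin (see [OS]). Given an elliptic curve $E/\mathbf Q$ and a prime $p$, are there infinitely many quadratic twists $E^\chi$ whose Tate–Shafarevich group has no $p$-torsion? For reducible $E[p]$ this has been studied through class groups of quadratic fields, when $E$ has a rational point of order $p$ [Fr] and when $p=3$ [KL]. We treat the general isogeny character.

**Corollary 1.4.** *Let $E/\mathbf Q$ be an elliptic curve with a rational subgroup of order $p$, on which $G_{\mathbf Q}$ acts by a character whose Teichmüller lift $\psi$ satisfies* (G). *Let $S$ contain $p$ and the primes of bad reduction. Choose the $\kappa_\ell$ so that*

> (L) *$\psi\kappa_\ell\neq1,\omega$ on $G_\ell$, for every $\ell\in S$.*

*Consider the two families given by the two choices of $\kappa_\infty$. In one of them $\mathrm{Sel}_p(E^\chi)=0$ for many $\chi$, and these twists have rank $0$ and $\text{Ш}(E^\chi)[p]=0$. In the other, $\mathrm{Sel}_p(E^\chi)\cong\mathbf Z/p$ for many $\chi$.*

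Condition (L) can always be met, since it excludes at most two of the four or more choices of $\kappa_\ell$. Both corollaries are proved in Section 3.5.

**Remark 1.5.** The characters which fail (G) are the quadratic twists of the powers of $\omega$. They include the classical case $\psi=1$. Our argument does not apply to them.

The idea of the proof is the following. Suppose that all the Bernoulli numbers in a family are divisible by $p$. Twist $\psi$ by a character of order $p$ and prime conductor $q$, and divide the resulting Eisenstein series by its content. The reduction modulo $p$ satisfies a Sturm bound which does not depend on $q$. On the other hand, the vanishing of its coefficients is governed by the Frobenius element at $q$ in certain nilpotent extensions. By the Chebotarev theorem we can kill every coefficient below the bound while keeping one above it.

Several ingredients are borrowed. The primes $q$ are of the type used by Taylor–Wiles [TW]. The pairing in Proposition 3.3 is a Cassels–Tate pairing for finite Galois modules [MS], and its evaluation is a form of Rédei reciprocity, as in Smith's work [Sm]. The Fourier expansion in Section 3.3 follows Shimura [Sh2], and Lemma 3.6 adapts the counting argument of [KO].

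**Outline.** Section 2 collects the facts we need on Selmer groups and modular forms. Section 3 constructs the auxiliary primes and the Eisenstein series, and then proves the results above. Section 4 gives examples.

## 2 Selmer groups, Bernoulli numbers and forms of weight 3/2

### 2.1 Selmer groups of characters

Let $\mathcal O$ be the ring of integers of a finite unramified extension of $\mathbf Q_p$, with residue field $\mathbb F$. Let $\xi$ be an $\mathcal O^\times$-valued Dirichlet character, necessarily of order prime to $p$, and put $\xi^*=\omega\xi^{-1}$.

A cohomology class is *unramified at $\ell$* if its restriction to $I_\ell$ is zero. The local classes with this property form $H^1_{\rm ur}$. Let $\mathcal X(\xi)\subset H^1(\mathbf Q,\mathbb F(\xi))$ be the space of classes unramified at every prime, and put $r(\xi)=\dim_{\mathbb F}\mathcal X(\xi)$. Let $\mathcal Y(\xi)\subset H^1(\mathbf Q,\mathbb F(\xi^*))$ be the space of classes which annihilate $H^1_{\rm ur}(\mathbf Q_\ell,\mathbb F(\xi))$ under the Tate pairing for every $\ell$.

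**Lemma 2.1.**

1. *$A(\xi)=0$ if and only if $r(\xi)=0$.*
2. *$\mathcal X(\xi^*)\subset\mathcal Y(\xi)$. If $\xi$ is odd and $\xi\ne\omega$, then $\dim\mathcal Y(\xi)=r(\xi)$.*
3. *An element $(\delta_\ell)\in\bigoplus_\ell H^1(\mathbf Q_\ell,\mathbb F(\xi))/H^1_{\rm ur}$ comes from a global class if and only if $\sum_\ell\mathrm{inv}_\ell(\delta_\ell\cup y)=0$ for all $y\in\mathcal Y(\xi)$.*
4. *A class in $H^2(\mathbf Q,\mathbb F(\xi))$ which is locally trivial everywhere is zero.*

*Proof.* We use the duality theorems of [NSW, Chapter VIII, §§6–7].

Since $p\nmid[K_\xi:\mathbf Q]$, restriction identifies $\mathcal X(\xi)$ with the space of equivariant homomorphisms $\mathrm{Cl}(K_\xi)\to\mathbb F(\xi)$. This gives (1).

The cup product of two unramified classes is inflated from $G_\ell/I_\ell\cong\widehat{\mathbf Z}$, so it is zero. In the Greenberg–Wiles formula for $\dim\mathcal X(\xi)-\dim\mathcal Y(\xi)$, each finite place contributes $0$. The infinite place contributes $0$ because $\xi$ is odd, and the global invariants vanish because $\xi,\xi^*\ne1$. This gives (2).

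Statement (3) is Poitou–Tate duality. The locally trivial classes in (4) are dual to the locally trivial classes in $H^1(\mathbf Q,\mathbb F(\xi^*))$. The latter vanish, by restriction to $K_{\xi^*}$ and the Chebotarev theorem. ∎

We also need Theorem 1.1 for characters whose order is divisible by $p$.

**Theorem 2.2** (Solomon [So]; see also Greither [Gr]). *Let $\varrho$ be an odd Dirichlet character such that $\varrho\omega^{-1}$ does not have $p$-power order. Let $g$ generate $\mathrm{Gal}(K_\varrho/\mathbf Q)$. Then the kernel of $g-\varrho(g)$ on $\mathrm{Cl}(K_\varrho)\otimes\mathbf Z_p[\varrho]$ has length equal to the normalized valuation of $B_{1,\varrho^{-1}}$ in $\mathbf Z_p[\varrho]$.*

The cokernel has the same length, because the module is finite.

### 2.2 The theta multiplier and Sturm's theorem

Put $\mathbf e(\tau)=e^{2\pi i\tau}$ and $\vartheta(\tau)=\sum_{n\in\mathbf Z}\mathbf e(n^2\tau/2)$. Let $\Gamma_\vartheta\subset\mathrm{SL}_2(\mathbf Z)$ be the group of matrices which are diagonal or antidiagonal modulo $2$. For $\gamma\in\Gamma_\vartheta$ with bottom row $(c,d)$, put
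$$J(\gamma,\tau)=\vartheta(\gamma\tau)/\vartheta(\tau),\qquad (F|\gamma)(\tau)=J(\gamma,\tau)^{-3}F(\gamma\tau).$$
Then $J^8=(c\tau+d)^4$. For odd $c>0$, let $\iota_c$ be $1$ or $i$ according as $c\equiv1$ or $3 \pmod 4$. If $c>0$ is odd and $d=2u$, the transformation law of $\vartheta$ reads
$$J(\gamma,\tau)=\iota_c\Big(\frac uc\Big)\big(-i(c\tau+2u)\big)^{1/2}.\tag{1}$$
For coprime odd $c,c'>0$, quadratic reciprocity says that
$$\iota_{cc'}\Big(\frac c{c'}\Big)\Big(\frac{c'}c\Big)=\iota_c\iota_{c'}.\tag{2}$$

We call a series $H=\sum_{t\in\mathbf Q_{\ge0}}c(t)\mathbf e(t\tau)$ *integral* if its coefficients are algebraic and lie in $\overline{\mathbf Z}_p$. We then write $\overline H$ for its reduction to $\overline{\mathbf F}_p$, and $\mathrm{ord}\,\overline H$ for the least $t$ with $\overline{c(t)}\neq0$.

**Theorem 2.3** (Sturm [St]). *Let $H$ be an integral holomorphic modular form of weight $k\in\mathbf Z$ on a congruence subgroup $\Gamma$. If $\overline H\ne0$, then $\mathrm{ord}\,\overline H\le k[\mathrm{SL}_2(\mathbf Z):\Gamma]/12$.*

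### 2.3 Quadratic Gauss sums

For an integer $m\neq0$, let $\chi_{-m}$ be the character of $\mathbf Q(\sqrt{-m})$. For odd $c>0$, put
$$g(m,c)=\iota_c\sum_{u\bmod c}\Big(\frac uc\Big)\mathbf e(mu/c).$$
By (2), $g(m,c)$ is multiplicative in $c$.

**Lemma 2.4.** *Let $\ell$ be an odd prime and $k=\lfloor\mathrm{ord}_\ell(m)/2\rfloor$. Then*
$$\sum_{j\ge0}g(m,\ell^j)\ell^{-j/2}T^j=\frac{1-T^2}{1-\chi_{-m}(\ell)T}\,P_\ell(m,T),$$
*where*
$$P_\ell(m,T)=\sum_{i=0}^k(\ell T^2)^i-\chi_{-m}(\ell)\,T\sum_{i=0}^{k-1}(\ell T^2)^i .$$

*Proof.* Let $a=\mathrm{ord}_\ell(m)$. For $j\ge1$ we have
$$g(m,\ell^j)=\begin{cases}\ell^j-\ell^{j-1}&j\le a,\ j\text{ even},\\ -\ell^a&j=a+1\text{ even},\\ \chi_{-m}(\ell)\ell^{a+1/2}&j=a+1\text{ odd},\\0&\text{otherwise.}\end{cases}$$
Hence the left side is $1+(1-\ell^{-1})\sum_{i=1}^k(\ell T^2)^i$ plus one further term. That term is $\chi_{-m}(\ell)\ell^kT^{2k+1}$ if $a$ is even, and $-\ell^kT^{2k+2}$ if $a$ is odd. Expanding the right side gives the same result. ∎

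## 3 Proof of Theorem 1.2 and its corollaries

### 3.1 Reductions and auxiliary primes

If $\psi$ satisfies (G), so does $\psi^*$. By Lemma 2.1, for odd $\xi\neq\omega$ the vanishing of $A(\xi)$ implies that of $A(\xi^*)$. It is therefore enough to prove Theorem 1.2 when the characters $\psi\chi$ are odd.

We may shrink $\Sigma$ by enlarging $S$. We may also multiply both $\psi$ and the members of $\Sigma$ by $\chi_{-1}$. So until the end of Section 3.4 we assume that

- $S$ contains $2$, $p$ and the primes dividing $f_\psi$;
- $\psi$ is even, and every $\chi\in\Sigma$ is odd.

By (G), $\psi\chi\neq\omega$ for all $\chi\in\Sigma$. We take $\mathcal O=\mathbf Z_p[\psi]$. Fix a primitive $p$-th root of unity $\zeta$, and put $\mathcal O'=\mathcal O[\zeta]$ and $\varpi=\zeta-1$. Since $p\ge3$, we have $\mathcal O'/\varpi^2=\mathbb F\oplus\varpi\mathbb F$.

**Definition 3.1.** A prime $q\notin S$ is *auxiliary* if $q\equiv1\pmod p$ and $\psi(q)^2\neq1$. For such $q$ we choose a character $\varepsilon$ of order $p$ and conductor $q$, and write $\varepsilon=\zeta^{\alpha}$ with $\alpha:G_{\mathbf Q}\to\mathbf F_p$. For $\chi\in\Sigma$ we put
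$$v_q(\chi)=\mathrm{ord}_\varpi B_{1,(\psi\chi\varepsilon)^{-1}}.$$

Let $\xi=\psi\chi$ and $V_j=(\mathcal O'/\varpi^j)(\xi\varepsilon)$. Thus $V_1=\mathbb F(\xi)$, and $G_{\mathbf Q}$ acts on $V_2$ by $\xi(1+\varpi\alpha)$. On $G_q$ we have $\omega=1$ and $\xi\ne1$. Local duality and the Euler characteristic formula give
$$H^i(\mathbf Q_q,V_j)=0\quad\text{for all }i,j.\tag{3}$$

**Lemma 3.2.** *For every $\chi\in\Sigma$ we have $v_q(\chi)\ge r(\xi)$. Equality holds if and only if no nonzero class of $\mathcal X(\xi)$ lifts to a class of $H^1(\mathbf Q,V_2)$ which is unramified outside $q$.*

*Proof.* Let $K=K_{\xi\varepsilon}$, and let $C$ be the cokernel in Theorem 2.2 for $\varrho=\xi\varepsilon$. It is an $\mathcal O'$-module of length $v_q(\chi)$.

The prime-to-$p$ part of $\mathrm{Gal}(K/\mathbf Q)$ acts on $V_j$ by a nontrivial character. So restriction identifies $H^1(\mathbf Q,V_j)$ with the group of equivariant homomorphisms $G_K\to V_j$. A prime $\ell\ne q$ has ramification index prime to $p$ in $K$, so a class is unramified at $\ell$ exactly when its homomorphism is unramified above $\ell$. By (3), every such homomorphism is unramified above $q$.

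By class field theory, the classes unramified outside $q$ therefore form the group $\mathrm{Hom}_{\mathcal O'}(C,\mathcal O'/\varpi^j)$. For $j=1$ this group is $\mathcal X(\xi)$, so $C$ is a sum of $r(\xi)$ nonzero cyclic modules. They all have length one if and only if the map $\mathrm{Hom}(C,\mathcal O'/\varpi^2)\to\mathrm{Hom}(C,\mathcal O'/\varpi)$ is zero. ∎

### 3.2 Control of the valuations by the Chebotarev theorem

**Proposition 3.3.** *Let $\mathcal D\subset\Sigma$ be finite and $\chi'\in\mathcal D$. There is an auxiliary prime $q$ such that*

1. *$v_q(\chi')=r(\psi\chi')$;*
2. *$v_q(\chi)>r(\psi\chi)$ for every $\chi\in\mathcal D\setminus\{\chi'\}$ with $r(\psi\chi)>0$.*

*Proof.* For $1$-cochains we use the conventions
$$du(g,h)=gu(h)-u(gh)+u(g),\qquad (u\cup u')(g,h)=u(g)\cdot gu'(h).$$

Let $\chi\in\mathcal D$ and $\xi=\psi\chi$. Choose cocycles $x_i$ and $y_j$, for $1\le i,j\le r(\xi)$, which represent bases of $\mathcal X(\xi)$ and $\mathcal Y(\xi)$. By the definition of $\mathcal Y(\xi)$, each $x_i\cup y_j$ is locally trivial. By Lemma 2.1(4) there are continuous cochains $z_{ij}:G_{\mathbf Q}\to\mathbb F(\omega)$ with
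$$dz_{ij}=x_i\cup y_j.\tag{4}$$
For $\sigma\in G_{\mathbf Q}$ with $\omega(\sigma)=1$ and $\psi(\sigma)^2\ne1$, define the square matrix
$$R_\chi(\sigma)=\Big(z_{ij}(\sigma)-\frac{x_i(\sigma)y_j(\sigma)}{\xi(\sigma)-1}\Big)_{i,j}.$$

Choose a finite set of primes $S'\supset S$ such that all these cochains and characters, for all $\chi\in\mathcal D$, factor through a finite Galois extension $\Omega/\mathbf Q$ unramified outside $S'$. We enlarge $\Omega$ so that it contains
$$\Omega_0=\mathbf Q(\zeta,\ \ell^{1/p}:\ell\in S').$$

**Claim 1.** *Let $q\notin S'$ be an auxiliary prime which splits completely in $\Omega_0$, and let $\sigma\in G_q$ be a Frobenius element. Then the classes of $\mathcal X(\xi)$ which lift as in Lemma 3.2 form the left kernel of $R_\chi(\sigma)$.*

*Proof.* Every $\ell\in S'$ is a $p$-th power modulo $q$, so $\alpha|_{G_\ell}=0$ for $\ell\in S'$. Let $x$ and $y$ be linear combinations of the $x_i$ and of the $y_j$. Let $z$ be the corresponding combination of the $z_{ij}$, so that $dz=x\cup y$.

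A cochain $x+\varpi x'$ with values in $V_2$ is a cocycle if and only if $dx'=-\alpha\cup x$. The class of $\alpha\cup x$ vanishes at $S'$ because $\alpha$ does, at $q$ by (3), and elsewhere because it is unramified. So a global $x'$ exists, by Lemma 2.1(4).

For each $\ell\ne q$ we choose a local lift $x+\varpi x'_\ell$ whose class is unramified. For $\ell\in S'$ we take $x'_\ell=0$. For $\ell\notin S'$ we take $x'_\ell$ inflated from $G_\ell/I_\ell$, which is possible because $\widehat{\mathbf Z}$ has cohomological dimension one. Put
$$\delta_\ell=[x'-x'_\ell]\in H^1(\mathbf Q_\ell,V_1)/H^1_{\rm ur}.$$
For $\ell\neq q$, the module $V_2$ is $V_1\oplus\varpi V_1$ as an $I_\ell$-module. So $x+\varpi x'$ is unramified at $\ell$ exactly when $\delta_\ell=0$. We may change $x'$ by any global cocycle. By Lemma 2.1(3) and (3), $x$ has a lift of the required kind if and only if
$$\langle x,y\rangle:=\sum_{\ell\ne q}\mathrm{inv}_\ell(\delta_\ell\cup y)$$
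vanishes for all $y$.

To compute this sum, consider $c=x'\cup y-\alpha\cup z$. Both terms have coboundary $-\alpha\cup x\cup y$, so $c$ is a $2$-cocycle with values in $\mathbb F(\omega)$. On $G_\ell$, for $\ell\ne q$,
$$c=(x'-x'_\ell)\cup y+(x'_\ell\cup y-\alpha\cup z).$$
The second bracket is zero if $\ell\in S'$, and is a cocycle inflated from $\widehat{\mathbf Z}$ otherwise. Hence $\mathrm{inv}_\ell(c)=\mathrm{inv}_\ell(\delta_\ell\cup y)$. The reciprocity law gives $\langle x,y\rangle=-\mathrm{inv}_q(c)$.

On $G_q$ we have $x=da$, where $a=x(\sigma)/(\xi(\sigma)-1)$. Then $x'-\alpha\cup a$ is a cocycle on $G_q$, and it is a coboundary by (3). Thus $c|_{G_q}$ is cohomologous to $\alpha\cup(a\cup y-z)$. Here $a\cup y-z$ is an unramified homomorphism $G_q\to\mathbb F$, with value $ay(\sigma)-z(\sigma)$ at $\sigma$. The ramified character $\alpha$ pairs nontrivially with every nonzero unramified character. Therefore $(\langle x_i,y_j\rangle)_{i,j}$ is $R_\chi(\sigma)$ multiplied by a nonzero scalar. ∎

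**Claim 2.** *There is $\sigma\in G_{\Omega_0}$ with $\psi(\sigma)^2\ne1$ for which the matrices $R_\chi(\sigma)$, $\chi\in\mathcal D$, take any prescribed values.*

*Proof.* Let $K$ be the field cut out by $\omega$, $\psi$ and the members of $\mathcal D$. The group $\Delta=\mathrm{Gal}(K/\mathbf Q)$ has order prime to $p$. The values of each of the characters $\psi\chi$ and $\psi^*\chi$ generate $\mathbb F$. So $\mathbb F(\psi\chi)$ and $\mathbb F(\psi^*\chi)$ are simple $\mathbf F_p[\Delta]$-modules with endomorphism ring $\mathbb F$.

These modules are pairwise non-isomorphic. Indeed, two of them are isomorphic only if one character is a $p^i$-th power of the other. This cannot relate an odd character $\psi\chi$ to an even character $\psi^*\tilde\chi$. If it relates $\psi\chi$ to $\psi\tilde\chi$, or $\psi^*\chi$ to $\psi^*\tilde\chi$, then $\chi\tilde\chi$ is unramified outside $S$. It is also trivial on $G_\ell$ for $\ell\in S$, so $\chi=\tilde\chi$.

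The restrictions of all the $x_i$ and $y_j$ to $G_K$ define an equivariant homomorphism
$$G_K\longrightarrow\bigoplus_{\chi\in\mathcal D}\Big(\mathbb F(\psi\chi)^{r(\psi\chi)}\oplus\mathbb F(\psi^*\chi)^{r(\psi\chi)}\Big).\tag{5}$$
If it were not surjective, semisimplicity would give, for some $\chi$, an $\mathbb F$-linear relation among the $x_i|_{G_K}$ or among the $y_j|_{G_K}$. This is impossible, because restriction to $K$ is injective on cohomology. So (5) is surjective.

For $g,h\in G_K$, equation (4) says that $z_{ij}(gh)=z_{ij}(g)+z_{ij}(h)-x_i(g)y_j(h)$. Hence $z_{ij}$ is additive on the commutator subgroup $G_K'$, and
$$z_{ij}(ghg^{-1}h^{-1})=x_i(h)y_j(g)-x_i(g)y_j(h).$$
By (5) we can choose $g$ with one coordinate $x_i(g)$ arbitrary and all others zero. We can choose $h$ with one coordinate $y_j(h)$ equal to $1$ and all others zero. It follows that the $z_{ij}$, for all $\chi$, $i$ and $j$, take arbitrary values simultaneously on $G'_K$.

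By (G), there is $\sigma_0$ with $\omega(\sigma_0)=1$ and $\psi(\sigma_0)^2\ne1$. After replacing $\sigma_0$ by its $p$-th power, we may assume that it fixes $\Omega_0$. Let $\rho\in G'_K$. Then $\rho$ fixes $\Omega_0$, because $\Omega_0K/K$ is abelian. Also $x_i(\rho)=y_j(\rho)=0$, so (4) gives
$$R_\chi(\rho\sigma_0)=R_\chi(\sigma_0)+(z_{ij}(\rho))_{i,j}.$$
We take $\sigma=\rho\sigma_0$ for a suitable $\rho$. ∎

Now choose $\sigma$ so that $R_{\chi'}(\sigma)$ is the identity matrix and $R_\chi(\sigma)=0$ for $\chi\ne\chi'$. By the Chebotarev theorem, some prime $q\notin S'$ has a Frobenius element which agrees with $\sigma$ on $\Omega$. This prime is auxiliary and splits completely in $\Omega_0$. The proposition follows from Claim 1 and Lemma 3.2. ∎

### 3.3 Eisenstein series attached to an auxiliary prime

Put
$$r=\min_{\chi\in\Sigma}r(\psi\chi),\qquad M=\Big(f_\psi\prod_{\ell\in S}\ell\Big)^4,$$
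$$\mathcal N=\{m\ge1:\ \chi_{-m}\in\Sigma,\ \mathrm{ord}_\ell(m)\le1\text{ for all }\ell\in S\}.$$
Let $\mathcal N_0$ be the set of squarefree elements of $\mathcal N$. Then $m\mapsto\chi_{-m}$ is a bijection $\mathcal N_0\to\Sigma$. The set $\mathcal N$ consists of the numbers $mf^2$ with $m\in\mathcal N_0$ and $(f,M)=1$.

The indicator function of $\mathcal N$ is induced by a function $w$ on $\mathbf Z/M$. This function is invariant under multiplication by squares of units, and $w(0)=0$.

**Proposition 3.4.** *Let $q$ be an auxiliary prime and $L=2Mq$. There is a holomorphic modular form $F$ of weight $3/2$, with $F|\delta=F$ for $\delta\in\Gamma(L)$, which has the following properties.*

1. *For every $\delta\in\Gamma(2M)$, the form $F|\delta$ is integral and $\overline{F|\delta}=\overline F$.*
2. *We have*
$$\overline F=\sum_{m\in\mathcal N_0}\beta(m)\sum_{\substack{f\ge1\\(f,M)=1}}a_m(f)\,\mathbf e\Big(\frac{mf^2\tau}{2M}\Big),\qquad a_m(f)=f\prod_{\ell\mid f}P_\ell\Big(mf^2,\frac{\psi(\ell)}\ell\Big),$$
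*where $\beta(m)\ne0$ if and only if $v_q(\chi_{-m})=r$.*

*Proof.* **Step 1: definition.** In a sum over residues, a bar over an integer denotes its inverse for the modulus in question. If $(c,M)=1$, put
$$\Phi(c,2u)=\frac{\psi(c)}M\sum_{a\bmod M}w(a)\,\mathbf e(-au\bar c/M).$$
Put $\Phi(c,d)=0$ for all other pairs of integers. The function $\Phi$ is even, and depends only on $(c,d)$ modulo $2M$.

Let $\mathcal P$ be the set of functions $\varphi:\mathbf F_q^2\setminus\{0\}\to\mu_p$ with $\varphi(av)=\varepsilon(a)\varphi(v)$ for $a\in\mathbf F_q^\times$. We extend them by $\varphi(0)=0$. The set $\mathcal P$ is nonempty and its members are even. It is stable under $\varphi\mapsto\varphi^\delta$, where $\varphi^\delta(v)=\varphi(v\delta^{-1})$ for $\delta\in\mathrm{SL}_2(\mathbf Z)$.

Let $\Gamma_\infty$ be the stabilizer of $\infty$ in $\Gamma_\vartheta$. For $\varphi\in\mathcal P$ and $\mathrm{Re}\,s>1/4$, define
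$$E(\tau,s;\varphi)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_\vartheta}\Phi(c,d)\,\varphi(c,d)\,J(\gamma,\tau)^{-3}\,\mathrm{Im}(\gamma\tau)^s .$$
The cocycle relation for $J$ gives
$$E(\cdot,s;\varphi)|\delta=E(\cdot,s;\varphi^\delta)\qquad(\delta\in\Gamma(2M)).\tag{6}$$

**Step 2: the Fourier expansion.** Write $\tau=x+iy$. By (1) and Poisson summation,
$$E(\tau,s;\varphi)=\frac1L\sum_{n\in\mathbf Z}D(n,s)\,k_s(n/L,y)\,\mathbf e(nx/L),$$
where
$$k_s(t,y)=y^s\int_{\mathbf R}(y-ix)^{-3/2}(x^2+y^2)^{-s}\mathbf e(-tx)\,dx,$$
$$D(n,s)=\sum_{\substack{c>0\\(c,M)=1}}\frac{\iota_c}{c^{3/2+2s}}\sum_{u\bmod cMq}\Big(\frac uc\Big)\Phi(c,2u)\varphi(c,2u)\,\mathbf e\Big(\frac{nu}{cMq}\Big).$$

Write $c=c_0q^j$ with $q\nmid c_0$. The inner sum is a product of sums modulo $M$, $c_0$ and $q^{j+1}$. In the second we substitute $u\mapsto Mq^{j+2}u$, and in the third $u\mapsto c_0Mu$. Since $M$ is a square, the three factors are
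$$\psi(c)\,w(n\bar q),\qquad\Big(\frac{q^j}{c_0}\Big)\iota_{c_0}^{-1}g(nq,c_0),\qquad\Big(\frac{c_0}{q^j}\Big)\varepsilon(c_0)\,s_j(n;\varphi),$$
where
$$s_j(n;\varphi)=\sum_{u\bmod q^{j+1}}\Big(\frac u{q^j}\Big)\varphi(q^j,2Mu)\,\mathbf e(nu/q^{j+1}).$$

We have $w(n\bar q)=w(nq)$, and in particular $D(0,s)=0$. For $n\neq0$, equation (2) and Lemma 2.4 give
$$D(n,s)=w(nq)\,W(n,s;\varphi)\,\frac{L^S(1+2s,\psi\varepsilon\chi_{-nq})}{L^S(2+4s,\psi^2\varepsilon^2)}\prod_{\ell\nmid Mq}P_\ell\big(nq,\psi\varepsilon(\ell)\ell^{-1-2s}\big).\tag{7}$$
Here $L^S$ omits the Euler factors at $S$, and
$$W(n,s;\varphi)=\sum_{j\ge0}\psi(q)^j\iota_{q^j}\,q^{-j(3/2+2s)}s_j(n;\varphi).$$
This sum is finite. Indeed, the function $u\mapsto(u/q^j)\varphi(q^j,2Mu)$ has period $q$, so $s_j(n;\varphi)=0$ unless $q^j\mid n$.

The character $\psi\varepsilon\chi_{-nq}$ is nontrivial. So $D(n,s)$ is holomorphic for $\mathrm{Re}\,s>-1/4$, with polynomial growth in $n$, locally uniformly in $s$. The integral $k_s(t,y)$ is holomorphic in the same region. Moving the line of integration by $\mp iy/2$ shows that it is $O(e^{-\pi|t|y})$, locally uniformly in $s$ and $y$. Hence $E$ continues to $s=0$, and (6) remains true there.

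At $s=0$, Fourier inversion of the Gamma integral gives
$$k_0(t,y)=\begin{cases}(2\pi)^{3/2}\Gamma(3/2)^{-1}\,t^{1/2}e^{-2\pi ty}&t>0,\\0&t\le0.\end{cases}$$
Thus $E(\tau,0;\varphi)$ is a constant multiple of $\sum_{n\ge1}\sqrt n\,D(n,0)\,\mathbf e(n\tau/L)$. It is invariant under $\Gamma(L)$ by (6). Its coefficients have polynomial growth, so it is holomorphic at all cusps.

**Step 3: normalization.** For an odd character $\eta$ with Gauss sum $\mathfrak g(\eta)$, we have [Wa, Theorem 4.9]
$$L(1,\eta)=\pi i\,\mathfrak g(\eta)f_\eta^{-1}B_{1,\eta^{-1}}.$$
Let $\eta=\psi\varepsilon\chi$ with $\chi\in\Sigma$. The Euler factors $1-\eta(\ell)/\ell$, for $\ell\in S$, are nonzero and independent of $\chi$. The $p$-adic valuation of $\mathfrak g(\eta)/f_\eta$ depends only on $\eta|_{I_p}$, so it too is independent of $\chi$. Finally, $\mathrm{ord}_p$ is constant on $\mathcal N$.

We can therefore multiply $E(\tau,0;\varphi)$ by a nonzero constant, independent of $\varphi$, to obtain
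$$F_\varphi=\sum_{\substack{n\ge1\\ nq\in\mathcal N}}\nu(m)\,\frac{B_{1,(\psi\varepsilon\chi_{-m})^{-1}}}{\varpi^r}\;f\;W(n,0;\varphi)\prod_{\ell\nmid Mq}P_\ell\Big(nq,\frac{\psi\varepsilon(\ell)}\ell\Big)\,\mathbf e\Big(\frac{n\tau}L\Big).$$
Here $nq=mf^2$ with $m\in\mathcal N_0$, and $\nu(m)$ is an algebraic $p$-adic unit independent of $f$ and $\varphi$. By Lemma 3.2 and the definition of $r$, every $F_\varphi$ is integral.

**Step 4: reduction.** Every $\varphi\in\mathcal P$ reduces to $1$ on nonzero vectors. So $s_j(n;\varphi)$ has the same reduction as
$$\sum_{u\bmod q^{j+1}}\Big(\frac u{q^j}\Big)\mathbf e(nu/q^{j+1}).$$
This sum is zero if $q\nmid n$, and equals $q\,\iota_{q^j}^{-1}g(n',q^j)$ if $n=qn'$. Thus only the terms with $n=qn'$ and $n'\in\mathcal N$ survive. For these, Lemma 2.4 shows that $W(n,0;\varphi)$ has the same reduction as
$$q\,\frac{1-T^2}{1-\chi_{-n'}(q)T}\,P_q(n',T),\qquad T=\psi(q)/q.$$

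Since $q$ is auxiliary and $\psi$ has order prime to $p$, the reduction of $T$ is not $\pm1$. So the fraction is a unit, and it depends only on the squarefree part of $n'$. We absorb it into $\beta$. As $\varepsilon$ reduces to $1$, this shows that $\overline{F_\varphi}$ has the form stated in assertion 2, and that it is independent of $\varphi$.

Take $F=F_\varphi$ for any $\varphi\in\mathcal P$. Then assertion 1 follows from (6). ∎

### 3.4 Proof of Theorem 1.2

Let $q$, $F$ and $\beta$ be as in Proposition 3.4. Put
$$B=\tfrac14M\,[\mathrm{SL}_2(\mathbf Z):\Gamma(2M)].$$
This number does not depend on $q$.

**Lemma 3.5.** *If $\overline F\ne0$, then $\beta(m)\ne0$ for some $m\le B$.*

*Proof.* Let $h=[\Gamma(2M):\Gamma(L)]$. The product
$$H=\prod_{\delta\in\Gamma(L)\backslash\Gamma(2M)}(F|\delta)^8$$
is an integral form of weight $12h$ on $\Gamma(2M)$. By Proposition 3.4(1), $\overline H=\overline F^{\,8h}\neq0$. Theorem 2.3 gives $\mathrm{ord}\,\overline F\le[\mathrm{SL}_2(\mathbf Z):\Gamma(2M)]/8$. By Proposition 3.4(2), $2M\,\mathrm{ord}\,\overline F$ is the least $m$ with $\beta(m)\ne0$. ∎

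**Lemma 3.6.** *If $\overline F\ne0$, then $\#\{m\in\mathcal N_0: m\le X,\ \beta(m)\ne0\}\gg\sqrt X/\log X$.*

*Proof.* Let $N=L^2$ and $C=[\mathrm{SL}_2(\mathbf Z):\Gamma_1(N)]$. The function $G(\tau)=F(L\tau)$ is a form of weight $3/2$ on $\Gamma_1(N)$ in the sense of [Sh1]. Write $\overline G=\sum c(n)\mathbf e(n\tau)$. Then
$$c(qmf^2)=\beta(m)a_m(f)\qquad(m\in\mathcal N_0,\ (f,M)=1),$$
and all other $c(n)$ vanish. Each function $a_m$ is multiplicative.

Fix $m_1$ with $\beta(m_1)\ne0$, and put $Q=Nm_1\,C!$. By (G), the characters $\psi^2$ and $\psi^2\omega^{-2}$ are nontrivial. A group is not the union of two proper subgroups, so both characters are nontrivial at some $t\in(\mathbf Z/Q)^\times$.

Let $\ell\equiv t^2\pmod Q$ be a prime. Then $\ell>C$, and $\psi(\ell)\ne1,\ell$ in $\overline{\mathbf F}_p$. Also $\chi_{-m}(\ell)=1$ for $m=m_1$ and for every $m\le C$. For all such $m\in\mathcal N_0$, the definition of $P_\ell$ gives
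$$a_m(\ell)=a:=\ell+\psi(\ell)^2-\psi(\ell),$$
$$a^2-a_m(\ell^2)=\psi(\ell)(\psi(\ell)-\ell)(1-\psi(\ell))\ne0\quad\text{in }\overline{\mathbf F}_p.$$

Put $H=G|U_\ell-a\,G|V_\ell$, so that the $n$-th coefficient of $\overline H$ is $c(\ell n)-a\,c(n/\ell)$. Both $G|U_\ell$ and $G|V_\ell$ have weight $3/2$ on $\Gamma_1(N)\cap\Gamma_0(\ell)$, with the same quadratic character [Sh1, Propositions 1.3 and 1.5]. The coefficient of $\overline H$ at $qm_1\ell^3$ is $\beta(m_1)(a_{m_1}(\ell^2)-a^2)\ne0$. Applying Theorem 2.3 to $H^8$, we find a nonzero coefficient of $\overline H$ at some $n$ with $1\le n\le C\ell$.

Suppose that $n=\ell n'$. Then $n'\le C<\ell$, and the description of $c$ gives $c(\ell^2n')=a\,c(n')$. So the $n$-th coefficient is zero, a contradiction.

Hence $\ell\nmid n$ and $c(\ell n)\ne0$. This gives $m\in\mathcal N_0$ with $\beta(m)\ne0$, $\ell\mid m$ and $m\le C\ell^2$. Since $\ell>C$, a given $m$ arises from at most two primes $\ell$. The lemma follows by counting the primes $\ell\le\sqrt{X/C}$ in the progression $t^2 \bmod Q$. ∎

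**Proof of Theorem 1.2.** Choose $\chi'\in\Sigma$ with $r(\psi\chi')=r$, and apply Proposition 3.3 to $\mathcal D=\{\chi'\}$. For the resulting prime $q$ we have $v_q(\chi')=r$, so $\overline F\ne0$. By Lemma 3.6, $v_q(\chi)=r$ for many $\chi\in\Sigma$. Since $r\le r(\psi\chi)\le v_q(\chi)$, we obtain
$$r(\psi\chi)=r\quad\text{for many }\chi\in\Sigma.\tag{8}$$

It remains to show that $r=0$. Suppose that $r>0$. By (8) there is $m'\in\mathcal N_0$ with $m'>B$ and $r(\psi\chi_{-m'})=r$. Apply Proposition 3.3 again, this time with
$$\chi'=\chi_{-m'},\qquad\mathcal D=\{\chi'\}\cup\{\chi_{-m}:m\in\mathcal N_0,\ m\le B\}.$$
We obtain a new auxiliary prime $q$ with $v_q(\chi_{-m'})=r$, and with $v_q(\chi_{-m})>r$ for all $m\in\mathcal N_0$ up to $B$. The form $F$ attached to this prime has $\beta(m')\ne0$, and $\beta(m)=0$ for all $m\le B$. This contradicts Lemma 3.5.

Hence $r=0$. The theorem follows from (8), Lemma 2.1(1) and Theorem 1.1. ∎

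### 3.5 Proofs of Corollaries 1.3 and 1.4

**Proof of Corollary 1.3.** By [Wa, Theorems 5.11 and 7.10], $L_p(s,\theta\chi)$ is given by a power series over $\mathbf Z_p[\theta]$ with constant term
$$L_p(0,\theta\chi)=-\big(1-\theta\chi\omega^{-1}(p)\big)B_{1,\theta\chi\omega^{-1}}.$$
By the condition at $p$, the number $\theta\chi\omega^{-1}(p)$ is either $0$ or a nontrivial root of unity of order prime to $p$. So the first factor is a unit. By Theorem 1.2 for $\psi=\omega\theta^{-1}$, the second factor is a unit for many $\chi$. The power series is then a unit, and the last assertion follows from the interpolation formula. ∎

**Proof of Corollary 1.4.** Let $\chi$ belong to either family, and put $V=E^\chi[p]$. There is an exact sequence
$$0\to V'\to V\to V''\to0,\qquad V'=\mathbf F_p(\psi\chi),\quad V''=\mathbf F_p(\psi^*\chi).$$
Let $S_\chi$ consist of $S$ and the primes dividing $f_\chi$. Let $\mathcal G$ be the Galois group of the maximal extension of $\mathbf Q$ unramified outside $S_\chi\cup\{\infty\}$.

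For $\ell\in S_\chi$, both characters are nontrivial on $G_\ell$. This follows from (L) if $\ell\in S$, and otherwise both are ramified. Since $V'$ and $V''$ are Cartier dual, their local $H^0$ and $H^2$ vanish. So the local $H^1$ of $V'$, $V$ and $V''$ vanish for $\ell\in S_\chi\setminus\{p\}$, and have dimensions $1$, $2$ and $1$ for $\ell=p$. Therefore
$$\mathrm{Sel}_p(E^\chi)=\{c\in H^1(\mathcal G,V):c|_{G_p}\in\mathcal K\},$$
where $\mathcal K$ is the image of the Kummer map at $p$.

The Tate pairing on the plane $H^1(\mathbf Q_p,V)$ is symmetric and nondegenerate, and the line $\mathcal L'=H^1(\mathbf Q_p,V')$ is isotropic. So there is exactly one other isotropic line $\mathcal L''$. The subspace $\mathcal K$ is its own annihilator, so it is $\mathcal L'$ or $\mathcal L''$. Which of the two it is depends only on $E^\chi/\mathbf Q_p$, and hence only on $\kappa_p$.

Let $\xi$ be the odd character among $\psi\chi$ and $\psi^*\chi$. By Theorem 1.2, $\mathcal X(\xi)=0$ for many $\chi$ in each of the two families. Fix such a $\chi$. Then $H^1(\mathcal G,\mathbf F_p(\xi))$ injects into the line $H^1(\mathbf Q_p,\mathbf F_p(\xi))$.

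Next apply the Greenberg–Wiles formula to $H^1(\mathcal G,\mathbf F_p(\xi^*))$. Its dual Selmer group lies in $\mathcal X(\xi)=0$, the place $p$ contributes $1$, and the infinite place contributes $-1$. Hence $H^1(\mathcal G,\mathbf F_p(\xi^*))=0$.

It follows that $H^1(\mathcal G,V)$ has dimension at most one and injects into $H^1(\mathbf Q_p,V)$. It is nonzero, by the global Euler characteristic formula. Its image is isotropic, by the reciprocity law. If $\xi=\psi\chi$, the image is $\mathcal L'$. If $\xi=\psi^*\chi$, the image maps nontrivially to $H^1(\mathbf Q_p,V'')$, so it is $\mathcal L''$.

These two cases correspond to the two choices of $\kappa_\infty$. In one of them the image is $\mathcal K$, and $\mathrm{Sel}_p(E^\chi)\cong\mathbf Z/p$. In the other it meets $\mathcal K$ trivially, and $\mathrm{Sel}_p(E^\chi)=0$. ∎

**Remark 3.7.** The twists above have no rational $p$-torsion. So if $\mathrm{Sel}_p(E^\chi)\cong\mathbf Z/p$, the Cassels–Tate pairing shows that $\mathrm{Sel}_{p^\infty}(E^\chi)$ has corank one. Suppose that $E$ has good reduction at $p$. Then (L) can be met with $\kappa_p$ unramified. The $p$-converse theorem of [CGLS] states that, at a good odd Eisenstein prime whose isogeny character is not $1$ or $\omega$ on $G_p$, corank one implies analytic rank one. By Gross–Zagier and Kolyvagin, these twists then have rank one and $\text{Ш}(E^\chi)[p]=0$.

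## 4 Examples

**1. Cyclic quartic fields.** Let $p\equiv3\pmod4$, and let $k$ be a real quadratic field contained in a cyclic quartic field $K_\psi$. Then $\psi$ satisfies (G), because the quadratic subfield of $\mathbf Q(\mu_p)$ is imaginary. The imaginary cyclic quartic fields containing $k$ are the $K_\xi$ with $\xi=\psi\chi$ odd. Since $\xi^{-1}=\xi^p$, the modules $A(\xi)$ and $A(\xi^{-1})$ vanish together.

So in every family, infinitely many of these fields have relative class number prime to $p$. This holds even when $p$ divides $L(-1,\psi^2)$, the value which occurs in the constant terms of the Eisenstein series. An instance is $k=\mathbf Q(\sqrt{53})$ and $p=7$, where $L(-1,\psi^2)=-14$.

**2. Cyclic fields of odd prime degree.** Let $k/\mathbf Q$ be cyclic of odd prime degree $n$, and let $p$ be a primitive root modulo $n$. The nontrivial characters of $\mathrm{Gal}(k/\mathbf Q)$ satisfy (G) and are conjugate over $\mathbf Q_p$. Hence, with any prescribed behaviour at finitely many primes, there are $\gg\sqrt X/\log X$ imaginary quadratic fields $K$ with $|\mathrm{disc}\,K|\le X$ and
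$$\mathrm{ord}_p\,h^-(kK)=\mathrm{ord}_p\,h(K).$$

**3. Elliptic curves.** Let $p\ge5$, and let $E/\mathbf Q$ have a rational $p$-isogeny with character $\psi$. Condition (G) fails exactly when the corresponding point of $X_0(p)$ lifts to $X_1(p)(\mathbf Q(\mu_p))$.

For $p=5$ and $p=7$, Corollary 1.4 therefore applies outside a thin subset of $X_0(p)(\mathbf Q)=\mathbf P^1(\mathbf Q)$. For $p=13$ it applies to all but finitely many $j$-invariants, by Faltings' theorem, since $X_1(13)$ has genus two.

It also applies whenever there is a prime $\ell\neq p$ at which no quadratic twist of $E$ is semistable. Indeed, if $\psi^2$ were unramified at $\ell$, then $I_\ell$ would act unipotently on the $p$-torsion of some quadratic twist, and that twist would be semistable at $\ell$.

## References

[Be] O. Beckwith, *Indivisibility of class numbers of imaginary quadratic fields*, Res. Math. Sci. 4 (2017).

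[BRR] O. Beckwith, M. Raum, O. Richter, *Imaginary quadratic fields with $\ell$-torsion-free class groups and specified split primes*, Int. Math. Res. Not. (2024).

[Br] J. H. Bruinier, *Nonvanishing modulo $\ell$ of Fourier coefficients of half-integral weight modular forms*, Duke Math. J. 98 (1999).

[CGLS] F. Castella, G. Grossi, J. Lee, C. Skinner, *On the anticyclotomic Iwasawa theory of rational elliptic curves at Eisenstein primes*, Invent. Math. 227 (2022).

[Fr] G. Frey, *On the Selmer group of twists of elliptic curves with $\mathbf Q$-rational torsion points*, Canad. J. Math. 40 (1988).

[Gr] C. Greither, *Class groups of abelian fields, and the main conjecture*, Ann. Inst. Fourier 42 (1992), 449–499.

[Ha] P. Hartung, *Proof of the existence of infinitely many imaginary quadratic fields whose class number is not divisible by 3*, J. Number Theory 6 (1974).

[Ho] T. Hoàng, *Relative class numbers of CM extensions: valuation bounds and indivisibility*, arXiv:2611.36495.

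[KL] D. Kriz, C. Li, *Goldfeld's conjecture and congruences between Heegner points*, Forum Math. Sigma 7 (2019).

[KO] W. Kohnen, K. Ono, *Indivisibility of class numbers of imaginary quadratic fields and orders of Tate–Shafarevich groups of elliptic curves with complex multiplication*, Invent. Math. 135 (1999).

[LM] E. Lecouturier, C. Maire, *Indivisibility of ray class groups of real quadratic fields*, arXiv:2606.16404.

[MS] A. Morgan, A. Smith, *The Cassels–Tate pairing for finite Galois modules*, arXiv:2103.08530.

[MW] B. Mazur, A. Wiles, *Class fields of abelian extensions of $\mathbf Q$*, Invent. Math. 76 (1984).

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of Number Fields*, 2nd ed., Springer, 2008.

[On] K. Ono, *Indivisibility of class numbers of real quadratic fields*, Compositio Math. 119 (1999).

[OS] K. Ono, C. Skinner, *Fourier coefficients of half-integral weight modular forms modulo $\ell$*, Ann. of Math. 147 (1998).

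[Sh1] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).

[Sh2] G. Shimura, *On the holomorphy of certain Dirichlet series*, Proc. London Math. Soc. 31 (1975).

[Sm] A. Smith, *$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture*, arXiv:1702.02325.

[So] D. Solomon, *On the classgroups of imaginary abelian fields*, Ann. Inst. Fourier 40 (1990), 467–492.

[St] J. Sturm, *On the congruence of modular forms*, Lecture Notes in Math. 1240, Springer, 1987.

[TW] R. Taylor, A. Wiles, *Ring-theoretic properties of certain Hecke algebras*, Ann. of Math. 141 (1995).

[Wa] L. Washington, *Introduction to Cyclotomic Fields*, 2nd ed., Springer, 1997.

[Wi] A. Wiles, *On class groups of imaginary quadratic fields*, J. London Math. Soc. 92 (2015).
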